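\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\Htil}{\widetilde{\mathcal H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title[Equations and undecidability for closures of strata]{Equations and undecidability for the closures of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

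\begin{abstract}
We show that, once the orders at the nodes are fixed, the closure of a stratum of abelian differentials in the Deligne--Mumford space is described by rank conditions on matrices of residues. No level graph has to be chosen. The dependence on the orders, by contrast, is intractable. Recognizing limits of subcanonical points is NP-complete. The signatures of the strata whose closures contain one given stable curve can be parameterized by the integer zeros of an arbitrary polynomial. In particular, no algorithm decides whether a two-pointed stable curve over $\QQ$ lies in the closure of some stratum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}
Let $\mu=(m_1,\ldots,m_n)\in\ZZ^n$ have sum $2g-2$. The stratum $\mathcal H(\mu)\subset\mathcal M_{g,n}$ consists of the smooth pointed complex curves $(X,z_1,\ldots,z_n)$ on which $\sum m_iz_i$ is a canonical divisor. Let $\Hbar(\mu)$ be its closure in $\Mbar_{g,n}$. We usually omit the marked points from the notation.

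Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM1} determined which stable curves belong to $\Hbar(\mu)$. Their criterion asks for the existence of three things: orders of vanishing at the nodes, a level graph, and scales for the differentials on the components. These must satisfy the \emph{global residue condition}. Their examples show that none of the three is determined by the curve, and that the condition changes with the level graph.

This paper determines how much of this search is necessary. The level graph and the scales can be eliminated altogether. The search for the orders is NP-hard. If the signature is also allowed to vary, the problem becomes undecidable.

\subsection{Motivation via the Abel--Jacobi map}
For a pointed stable curve $X$, set
$$\Sigma(X)=\{\mu\in\ZZ^n:\ X\in\Hbar(\mu)\}.$$
If $X$ is smooth, $\Sigma(X)$ is a fiber of a homomorphism $\ZZ^n\to\operatorname{Pic}(X)$. It is therefore empty or a coset of a subgroup. The Abel--Jacobi map extends to the boundary after piecewise linear modifications \cite{Holmes,MW}, but its zero locus is larger than $\Hbar(\mu)$. One might hope to cut out exactly $\Hbar(\mu)$, for all $\mu$ at once, by an Abel--Jacobi map with values in a finer group. Then $\Sigma(X)$ would be described by linear equations, inequalities and congruences.

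\subsection{Motivation via residues}
The global residue condition is linear in the scales of the differentials. This suggests that linear algebra can replace the search for a level graph. On the other hand, a residue at a pole of high order is a nonlinear polynomial in the orders of the other zeros and poles. We will see that a pole of order four can square an integer.

\subsection{Twisted differentials and level graphs}
We recall the setting of \cite{BCGGM1}. Let $X_v$ be the normalizations of the irreducible components of $X$. A \emph{twisted differential of type $\mu$} is a collection $\eta=(\eta_v)$ of nonzero meromorphic differentials on the $X_v$ with the following properties.
\begin{itemize}
\item[(0)] The order of $\eta$ at $z_i$ is $m_i$, and all other zeros and poles lie over nodes.
\item[(1)] The orders on the two branches of each node add up to $-2$.
\item[(2)] If both of these orders are $-1$, the two residues add up to zero.
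\end{itemize}
A node as in (2) is \emph{horizontal}. Every other node $q$ is \emph{vertical}. It has an \emph{upper} branch $q^+$, of order at least $0$, and a \emph{lower} branch $q^-$.

A \emph{level graph} is given by a real function $\ell$ on the set of components. Let $X_{>L}$ be the subcurve formed by the components of level greater than $L$. We call $\eta$ \emph{compatible} with $\ell$ if two more conditions hold.
\begin{itemize}
\item[(3)] Horizontal nodes join components of equal level. At a vertical node, the upper branch has strictly greater level than the lower branch.
\item[(4)] {\bf (Global residue condition)} Let $Y$ be a connected component of some $X_{>L}$ containing no marked pole, that is, no $z_i$ with $m_i<0$. Then $\sum_q\Res_{q^-}\eta=0$, where $q$ runs over the nodes joining $Y$ to components of level $L$.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.4]{BCGGM1}}]\label{thm:BCGGM}
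A pointed stable curve lies in $\Hbar(\mu)$ if and only if it carries a twisted differential of type $\mu$ compatible with some level graph.

A pointed stable differential $(X,\omega)$ lies in the incidence variety compactification of the stratum if and only if this can be achieved with $\omega=\eta$ on the top level and $\omega=0$ elsewhere.
\end{thm}

We will use two consequences of (3) repeatedly. A node with both branches on one component is horizontal. The nodes joining two given components are either all horizontal, or all vertical in the same direction.

\subsection{Residue matrices}
Fix a twisted differential $\eta$. A \emph{block} is a maximal set of components connected to each other through horizontal nodes. The twisted differentials with the same orders as $\eta$ are exactly its \emph{rescalings}, obtained by multiplying it by a nonzero constant on each block.

A set $U$ of blocks is an \emph{upper set} if every vertical node with lower branch in $U$ has its upper branch in $U$. Let $X_U\subset X$ be the corresponding subcurve. The \emph{frontier} $F(U)$ consists of the blocks $B\notin U$ such that every vertical node with lower branch in $B$ has its upper branch in $U$. The blocks in $F(\emptyset)$ are called \emph{sources}.

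\begin{df}
The \emph{residue matrix} $R_U(\eta)$ has a column for each $B\in F(U)$, and a row for each connected component $Y$ of $X_U$ containing no marked pole. Its $(Y,B)$ entry is $\sum_q\Res_{q^-}\eta$, summed over the nodes joining $Y$ to $B$.
\end{df}

Rescaling $\eta$ multiplies the columns by nonzero constants. Hence the rank of $R_U(\eta)$ depends only on $X$ and on the orders of $\eta$.

\subsection{Main results}
Our first result removes the level graph and the scales from Theorem~\ref{thm:BCGGM}.

\begin{thm}\label{thm:rank}
A pointed stable curve lies in $\Hbar(\mu)$ if and only if it carries a twisted differential $\eta$ of type $\mu$ such that
\begin{equation}\label{eq:rank}
\rk R_U(\eta)<|F(U)|
\end{equation}
for every upper set $U$ other than the set of all blocks.
\end{thm}

Only one chain of upper sets has to be tested, and it defines a canonical level graph (Proposition~\ref{prop:greedy}). The remaining choice is that of the orders at the nodes. Call a stable curve \emph{split rational} if it is given by copies of $\PP^1$ on which all marked points and branches of nodes have rational coordinates.

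\begin{thm}\label{thm:NP}
Consider split rational curves $X$, and write all orders in unary.
\begin{itemize}
\item[(i)] Given $X$, $\mu$ and orders at the nodes, one can decide in polynomial time whether some twisted differential with these orders is compatible with some level graph.
\item[(ii)] Deciding whether $X\in\Hbar(\mu)$ is NP-complete. This remains true for the minimal strata $\mu=(2g-2)$.
\end{itemize}
\end{thm}

Our main theorem concerns the dependence on $\mu$.

\begin{thm}\label{thm:main}
Let $f\in\ZZ[y_1,\ldots,y_r]$, let $Z\subset\ZZ^r$ be its set of integer zeros, and let $0\le d\le r$. One can effectively construct a stable curve $X$ over $\QQ$ with $d+2$ marked points such that $\Sigma(X)$ and $Z$ have the same projection to the first $d$ coordinates. If $d=r$, this projection is a bijection from $\Sigma(X)$ onto $Z$.
\end{thm}

For $d=0$ the statement is that $\Sigma(X)$ is nonempty exactly when $Z$ is.

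\begin{cor}\label{cor:undecidable}
\begin{itemize}
\item[(i)] Every recursively enumerable subset of $\ZZ^d$ is the projection of $\Sigma(X)$ for some stable curve $X$ over $\QQ$ with $d+2$ marked points.
\item[(ii)] There are a genus $g$ and a dual graph $\Gamma$ with two legs for which no algorithm decides, given a stable curve $X$ over $\QQ$ with dual graph $\Gamma$, whether $X\in\Hbar(m,2g-2-m)$ for some integer $m$.
\end{itemize}
\end{cor}

There is also a version for flat surfaces of finite area with a single cone point. Let $\mathcal T_{g,k}\subset\mathcal M_{g,1}$ be the locus where $(2g-2)z-K_X$ is $k$-torsion. This is the stratum of $k$-differentials with one zero.

\begin{thm}\label{thm:Q}
Given a nonconstant polynomial $f$ with integer coefficients, one can effectively construct a one-pointed stable curve $X$ over $\QQ$, of some genus $g$, with the following property. The curve $X$ lies in the closure of $\mathcal T_{g,k}$ for some $k\geq1$ if and only if $f$ has a rational zero.
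\end{thm}

A negative solution of Hilbert's tenth problem over $\QQ$ has been announced in the preprint \cite{OAI}. Granting it, this problem is undecidable too. None of our proofs uses \cite{OAI}.

\subsection{Related work}
The starting point of Theorem~\ref{thm:rank} is \cite[Example 3.5]{BCGGM1}, where eliminating the scales for one level graph produces a $2\times2$ determinant. Amini, Esteves and Garcez \cite{AEG} compare the residue spaces of all level graphs on a given graph. They obtain them as degenerations of the space of flows and organize them by the faces of a polytope. M\"oller, Ulirsch and Werner \cite{MUW} deduce from Theorem~\ref{thm:BCGGM} a realizability criterion for tropical canonical divisors, where the components of the curve are not prescribed.

The moduli space of multi-scale differentials \cite{BCGGM3} and its integral model \cite{GHM} keep the level graph as part of the data. Farkas and Pandharipande \cite{FP} study the larger space defined by (0)--(3). I am not aware of earlier hardness or undecidability results for closures of strata.

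On the logical side we use the theorem of Davis, Putnam, Robinson and Matiyasevich, together with the classical reduction of Diophantine equations to quadratic systems (see \cite{Mat}). The plan of encoding equations one operation at a time follows the universality theorems of Mn\"ev and Vakil \cite{Vakil}.

\subsection{Applications and scope}
Theorem~\ref{thm:rank} gives equations for the closure on each locus of twisted differentials with fixed orders. It also identifies the fibers of the incidence variety compactification over $\Mbar_{g,n}$ as unions of linear spaces (Corollary~\ref{cor:fibers}). Theorem~\ref{thm:main} rules out any description of the closures, uniform in $\mu$, by finitely many group homomorphisms and linear inequalities. Such a description already fails in genus three (Example~\ref{exa:genus3}).

These results concern the boundary. They fall short of the central open problems on strata, such as the classification of $\mathrm{GL}_2^+(\mathbb R)$-orbit closures or the existence of complete curves in projectivized strata (see \cite{CY}), and we claim no progress on those.

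\subsection{Organization of the paper}
Section~\ref{sec:compare} shows that conditions (0)--(3) alone are linear in the orders. Section~\ref{sec:examples} contains examples and the components used in our constructions. In Section~\ref{sec:rank} we prove Theorem~\ref{thm:rank} and the algorithmic half of Theorem~\ref{thm:NP}. Section~\ref{sec:encode} proves the remaining results. Its constructions do not depend on Section~\ref{sec:rank}.

\section{Comparison with twisted canonical divisors}\label{sec:compare}

Let $\Htil(\mu)\supset\Hbar(\mu)$ be the set of curves carrying a twisted differential of type $\mu$ that satisfies (3) for some level graph. We first bound the orders that can occur.

\begin{lm}\label{lm:bound}
If $\eta$ satisfies \textup{(0)--(3)}, then every vertical node $q$ satisfies
$$\ord_{q^+}\eta+1\le 2g-2+n+\sum|m_i|.$$
\end{lm}

\begin{proof}
Let $X_v$ have genus $g_v$ and contain $d_v$ branches of nodes and $n_v$ marked points. Summing over those branches $p$ gives
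$$\sum_p(\ord_p\eta+1)=2g_v-2+d_v-\sum_{z_i\in X_v}m_i.$$
Add these identities over all components whose level is at least that of $q^+$. A node with both branches on such components contributes zero to the left side. The remaining terms are positive, and one of them is $\ord_{q^+}\eta+1$. The bound follows because the numbers $2g_v-2+d_v+n_v$ are positive and their total is $2g-2+n$.
\end{proof}

A subset of $\ZZ^n$ is a \emph{Presburger set} if it is first-order definable in $(\ZZ,+,<)$. Cosets of subgroups are Presburger sets, and so are projections of Presburger sets. By quantifier elimination, a Presburger set of positive integers is eventually periodic.

\begin{prop}\label{prop:presburger}
For every pointed stable curve $X$, the set $\{\mu:X\in\Htil(\mu)\}$ is a Presburger set.
\end{prop}

\begin{proof}
There are finitely many ways to declare each node horizontal, or vertical with a direction, consistently with a level graph. Fix one. Consider the integer vector of all orders at the marked points and at the branches of vertical nodes. Condition (1) and the directions impose linear equations and inequalities on it.

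For each block $B$, glue its components along the horizontal nodes to get a nodal curve $X'_B$. Conditions (0) and (2) can be met on $B$ exactly when the divisor of orders represents the dualizing sheaf of $X'_B$. So the vector must lie in a fiber of a homomorphism to $\prod_B\operatorname{Pic}(X'_B)$. The admissible vectors thus form a Presburger set, and we project to the orders at the marked points.
\end{proof}

The phenomena in Theorem~\ref{thm:main} are therefore caused by the global residue condition alone.

\section{Examples and preliminary results}\label{sec:examples}

\subsection{Examples of the rank conditions}
In the next two examples there are no marked poles and all nodes are vertical. We write $r_{ij}$ for the residue on $X_j$ at the node coming down from $X_i$. If $X_U$ is connected, then $R_U=0$ by the residue theorem. We use the procedure of Proposition~\ref{prop:greedy}: start with the sources, and repeatedly add the frontier blocks that occur in a linear relation among the columns.

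\begin{exa}
Let each of the sources $X_1,X_2,X_3$ meet each of $X_4,X_5$ once, as in \cite[Example 3.5]{BCGGM1}. For $U=\{1,2,3\}$ the residue matrix has two columns, each with sum zero. So \eqref{eq:rank} reads
$$r_{14}r_{25}-r_{24}r_{15}=0.$$
Adding $X_4$ or $X_5$ makes the subcurve connected, so there is no further condition. This equation is therefore necessary and sufficient, also when some residues vanish.
\end{exa}

\begin{exa}
Take the graph of \cite[Example 3.4]{BCGGM1}, with edges
$$1\to4,\quad 3\to4,\quad 1\to5,\quad 2\to5,\quad 3\to5,\quad 2\to6,\quad 4\to6.$$
For $U=\{1,2,3\}$ the columns are $(r_{14},0,-r_{14})$ and $(r_{15},r_{25},-r_{15}-r_{25})$. They are dependent exactly when
$$r_{14}\,r_{25}=0.$$
If $X_5$ is added next, the subcurve becomes connected. If only $X_4$ is added, there are two connected components. The columns of $X_5$ and $X_6$ then lie on the line of vectors with sum zero, so they are dependent, and adding either block connects the subcurve. Hence there is no further condition. The two factors of the equation correspond to the two level graphs compared in \cite{BCGGM1}.
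\end{exa}

\subsection{Some preliminary results}
For $h\in\{1,2\}$, a \emph{tail of genus $h$} is a copy of the smooth curve $w^2=u^{2h+1}+1$ without marked points, attached to the rest of $X$ only at its point $p$ at infinity. It carries a holomorphic differential with divisor $(2h-2)p$.

\begin{lm}\label{lm:tail}
If $\eta$ is compatible with a level graph, then on the branch opposite to a tail of genus $h$ it has a pole of order $2h$ with zero residue.
\end{lm}

\begin{proof}
The order of $\eta$ at $p$ is $2h-2$ for degree reasons, so the opposite order is $-2h$. The tail therefore lies above the level $L$ of its only neighbor. It is then a whole connected component of $X_{>L}$, and (4) applies.
\end{proof}

\begin{lm}\label{lm:res}
For all rational numbers $a,b$, with powers defined by the binomial series,
\begin{align*}
\Res_{x=0}\,(1-2x)^a(1+x)^b\,\frac{dx}{x^2}&=b-2a,\\
\Res_{x=0}\,(1-x)^a(1+x)^b\,\frac{dx}{x^4}&=-\frac{a-b}{6}\Bigl((a-b)^2-3(a+b)+2\Bigr).
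\end{align*}
\end{lm}

\begin{proof}
The first formula is immediate. For the second, write $(1-x)^a(1+x)^b=\exp(-\sum_k s_kx^k/k)$, where $s_1=s_3=a-b$ and $s_2=a+b$. The coefficient of $x^3$ is $-(s_1^3-3s_1s_2+2s_3)/6$.
\end{proof}

The second residue is the classical Krawtchouk polynomial of degree three. It is our only source of nonlinearity.

\begin{exa}\label{exa:genus3}
Let $P=\PP^1$ have a tail of genus two at $x=0$ and the marked point $z_2$ at $x=\infty$. Join the points $x=\pm1$ to a second copy $P'$ of $\PP^1$ containing $z_1$. The resulting curve $X$ has genus three. We claim that for odd $m\ge3$,
$$X\in\Hbar(m,4-m)\quad\Longleftrightarrow\quad 3m-8\text{ is a perfect square}.$$

Let $a,b$ be the orders on $P$ at $x=1,-1$. The degree on $P'$ gives $a+b=m-2$. So $a-b$ is odd, and Lemmas~\ref{lm:tail} and~\ref{lm:res} give $(a-b)^2=3m-8$.

Conversely, let $3m-8=u^2$ with $u>0$. Then $b=(m-2-u)/2=(u-1)(u-2)/6$ and $a=b+u$ are nonnegative integers. Place the tail above $P$, and $P$ above $P'$. Condition (4) holds at $P$ by Lemma~\ref{lm:res}, and at $P'$ by the residue theorem.

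The odd values $m\ge3$ that occur are thus $3,11,19,43,59,\ldots$. They are not eventually periodic, so $\Sigma(X)$ is not a Presburger set.
\end{exa}

Linear equations among orders will be imposed by a single component. Let $C$ be a copy of $\PP^1$, with coordinate $w$ and with $0$ glued to $\infty$. Place a marked point $z$ at $w=1$. Let $q_e$, for $e$ in a finite set $I$, be its other special points, each a marked point or a branch of a node.

\begin{lm}\label{lm:linear}
Let $W\subset\QQ^I$ be a linear subspace containing no standard basis vector and no difference of two distinct standard basis vectors. One can choose distinct positive rational numbers $q_e\neq1$ with the following property for all $\nu\in\ZZ^I$. There is a differential on $\PP^1$ with order $-\nu_e$ at each $q_e$, with simple poles of opposite residues at $0$ and $\infty$, and with no other zero or pole away from $z$, if and only if $\nu\in W$.
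\end{lm}

\begin{proof}
Write $W=\ker A$ for an integer matrix $A=(A_{ie})$. Set $q_e=\prod_ip_i^{A_{ie}}$, where $p_i$ is the $i$-th prime. The columns of $A$ are nonzero and distinct, so the $q_e$ are distinct and different from $1$. A differential with the required orders is a multiple of
\begin{equation}\label{eq:bottom}
(w-1)^{\sum\nu_e}\prod_e(w-q_e)^{-\nu_e}\,\frac{dw}{w}.
\end{equation}
Its residue is $-1$ at $\infty$ and $\prod_eq_e^{-\nu_e}$ at $0$. By unique factorization, these are opposite exactly when $A\nu=0$.
\end{proof}

\section{Eliminating the level graph}\label{sec:rank}

Rescaling changes neither the blocks nor the upper sets. If (3) holds, every block lies on a single level.

\subsection{Proof of Theorem~\ref{thm:rank}: the conditions are necessary}
The point of the next lemma is that $U$ need not be of the form ``everything above a level''.

\begin{lm}\label{lm:key}
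Let $\eta$ be compatible with a level graph, and let $U$ be an upper set that omits some block. Let $L$ be the greatest level of a block outside $U$, and let $S$ be the set of blocks of level $L$ outside $U$. Then $S\subset F(U)$, and the columns of $R_U(\eta)$ indexed by $S$ add up to zero.
\end{lm}

\begin{proof}
We have $X_{>L}\subset X_U$. By (3), a vertical node with lower branch on level $L$ has its upper branch in $X_{>L}$. Hence $S\subset F(U)$.

Let $Y$ be a connected component of $X_U$ without marked poles. Then $Y\cap X_{>L}$ is a union of connected components of $X_{>L}$, none of which contains a marked pole. Adding (4) over them gives
\begin{equation}\label{eq:sum}
\sum_q\Res_{q^-}\eta=0,
\end{equation}
where $q$ runs over the nodes joining $Y\cap X_{>L}$ to level $L$.

Group these nodes according to the block $B$ containing $q^-$. Suppose that $B\in U$. Then $B$ meets $Y$, so it is contained in $Y$ and has no marked pole. Every vertical node with lower branch in $B$ has its upper branch in $X_{>L}\subset X_U$, and hence in $Y$. So all these nodes occur in \eqref{eq:sum}. The only other poles on $B$ are at its horizontal nodes, where the residues cancel in pairs. By the residue theorem, the contribution of $B$ to \eqref{eq:sum} is zero.

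The remaining blocks belong to $S$, and the contribution of $B\in S$ is the $(Y,B)$ entry of $R_U(\eta)$.
\end{proof}

Since $S$ is nonempty, the columns of $R_U(\eta)$ are dependent. With Theorem~\ref{thm:BCGGM}, this proves that \eqref{eq:rank} is necessary.

\subsection{Proof of Theorem~\ref{thm:rank}: the conditions are sufficient}
For an upper set $U$, let $S(U)\subset F(U)$ consist of the blocks that have a nonzero coefficient in some vector of $\ker R_U(\eta)$. Equivalently, $B\in S(U)$ if deleting its column does not lower the rank. This set is unchanged by rescaling, and $U\cup S(U)$ is again an upper set. Define
$$U_0=\emptyset,\qquad U_{j+1}=U_j\cup S(U_j).$$
The following proposition, together with Theorem~\ref{thm:BCGGM}, completes the proof.

\begin{prop}\label{prop:greedy}
For a twisted differential $\eta$, the following are equivalent.
\begin{itemize}
\item[(a)] Some rescaling of $\eta$ is compatible with some level graph.
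\item[(b)] Inequality \eqref{eq:rank} holds for every upper set that omits a block.
\item[(c)] Some $U_j$ contains all blocks.
\end{itemize}
In that case, a rescaling of $\eta$ is compatible with the level graph that puts $S(U_j)$ on level $-j$. Moreover, for every level graph as in \textup{(a)}, the blocks on its $j$ highest levels belong to $U_j$.
\end{prop}

\begin{proof}
Lemma~\ref{lm:key} shows that (a) implies (b). Condition (b) says that $S(U)$ is nonempty whenever $U$ omits a block, which gives (c).

Assume (c), and put $S(U_j)$ on level $-j$. Horizontal nodes lie inside blocks, and a vertical node with lower branch in $S(U_j)$ has its upper branch in $U_j$. So (3) holds. A general vector $\lambda\in\ker R_{U_j}(\eta)$ has support exactly $S(U_j)$. Multiply $\eta$ by $\lambda_B$ on each $B\in S(U_j)$. Since $X_{>-j}=X_{U_j}$, the equation $R_{U_j}(\eta)\lambda=0$ is condition (4) on level $-j$ for the rescaled differential. It involves only residues on that level, so the choices for different $j$ do not interfere. This proves (a).

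For the last statement, let $V_j$ be the set of blocks on the $j$ highest levels of a level graph as in (a). Suppose inductively that $V_j\subset U_j$. If $V_{j+1}\setminus U_j$ is nonempty, it is the set $S$ of Lemma~\ref{lm:key} for $U=U_j$. It is then the support of a linear relation among the columns, so it lies in $S(U_j)$.
\end{proof}

\begin{cor}\label{cor:fibers}
The fiber of the incidence variety compactification over $X\in\Hbar(\mu)$ is, up to automorphisms of $X$, a finite union of projective spaces
$$\PP\Bigl(\bigoplus_{B\text{ a source}}\CC\cdot\eta|_B\Bigr).$$
Here $\eta$ runs over the twisted differentials satisfying \eqref{eq:rank}, taken up to rescaling, and $\eta|_B$ is extended by zero.
\end{cor}

\begin{proof}
Finiteness follows from Lemma~\ref{lm:bound}. The top level of a compatible level graph consists of sources. Conversely, let $U$ be any nonempty set of sources, with any nonzero scales. Put $U$ on the top level and continue the construction above starting from $U$. By (b) it reaches all blocks. Now apply the second part of Theorem~\ref{thm:BCGGM}.
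\end{proof}

\subsection{The algorithm}\label{subsec:algo}
We prove Theorem~\ref{thm:NP}(i). First check (1), and check that the orders on each copy of $\PP^1$ add up to $-2$. Each $\eta_v$ is then a multiple of an explicit form $\prod(x-p)^{o_p}dx$. Its residues are coefficients of products of truncated binomial series, so they are computable in polynomial time.

On each block, choose the scales so that (2) holds along a spanning tree, and test (2) at the other horizontal nodes. Finally compute the sets $U_j$ by Gaussian elimination. The number of steps is at most the number of blocks, and Proposition~\ref{prop:greedy} gives the answer.

By Lemma~\ref{lm:bound}, the orders at the nodes form a certificate of polynomial size. So the problem in Theorem~\ref{thm:NP}(ii) belongs to NP.

\section{Encoding equations in stable curves}\label{sec:encode}

\subsection{An illustrative case: NP-hardness}
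We finish the proof of Theorem~\ref{thm:NP}(ii) by a reduction from \emph{exact cover by $3$-sets}, which is NP-complete \cite{GJ}. An instance consists of $N$ distinct triples in a set of $3r$ elements, with incidence matrix $A$. It asks for $o\in\ZZ_{\ge0}^N$ with $Ao=\mathbf 1$, where $\mathbf 1$ denotes a vector of ones. A solution necessarily has $\sum o_e=r$. After adding one or two disjoint triples of new elements, we may assume that $r$ is even and that $r,N\ge2$. Set $h=r/2+1$ and $m=r+2N$.

The curve $X$ has three components.
\begin{itemize}
\item The component $T$ is $\PP^1$ with $u=a$ glued to $u=-a$ for $a=1,\ldots,h$. The form $du/\prod_a(u^2-a^2)$ has opposite residues at these pairs of points, and a zero of order $2h-2$ at infinity.
\item The component $P=\PP^1$ is attached to $T$ at $u=\infty$.
\item The component $C$ is that of Lemma~\ref{lm:linear}. It carries the only marked point and is attached to $P$ at $q_1,\ldots,q_N$.
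\end{itemize}
For $C$ we use the subspace
$$W=\Bigl\{\nu\in\QQ^N:\ m\,A\nu=\bigl(\textstyle\sum\nu_e\bigr)(\mathbf 1+2A\mathbf 1)\Bigr\}.$$
It contains no difference of distinct basis vectors, because the columns of $A$ are distinct. It contains no basis vector, because every column of $A$ has a zero entry. The exponents in the $q_e$ are polynomially bounded, so $X$ is constructed in polynomial time. Its genus is $g=h+N$, and $2g-2=m$.

Suppose $X\in\Hbar(2g-2)$, and let $o_e$ be the orders on $P$ at the nodes shared with $C$. The self-nodes of $T$ are horizontal, so $P$ has a pole of order $2h$ at $T$. Hence $\sum o_e=2h-2=r$. The $N$ nodes have the same type and direction, so all $o_e\ge0$. Lemma~\ref{lm:linear} gives $\nu=o+2\cdot\mathbf 1\in W$. As $\sum\nu_e=m$, this says that $Ao=\mathbf 1$.

Conversely, a solution $o$ defines a twisted differential by the same lemma. Put $T$ above $P$, and $P$ above $C$. On both lower levels, (4) follows from the residue theorem. \qed

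\subsection{Construction of the curves in the general case}\label{subsec:construction}
A \emph{system in $s$ variables} will mean a finite set $\mathcal S$ of affine-linear equations, with integer coefficients, in $y_1,\ldots,y_s,Y_1,\ldots,Y_s$. A \emph{solution} of $\mathcal S$ is a vector $y$ that satisfies these equations with $Y_j=y_j^2$ for all $j$. We assume $s\geq1$.

\begin{lm}\label{lm:normal}
For $f\in\ZZ[y_1,\ldots,y_r]$ one can construct a system $\mathcal S$ in $s\geq r$ variables, and integer polynomials $\varphi_{r+1},\ldots,\varphi_s$ in $y_1,\ldots,y_r$ without constant term, such that the rational solutions of $\mathcal S$ are exactly the vectors $(y,\varphi(y))$ with $y\in\QQ^r$ and $f(y)=0$.
\end{lm}

\begin{proof}
Build the monomials of $f$ one multiplication at a time. For a product $y_iy_j$, introduce new variables $y_p,y_q$ and the equations $y_p=y_i+y_j$ and $2y_q=Y_p-Y_i-Y_j$. They force $y_q=y_iy_j$. At the end, $f=0$ is an affine-linear equation.
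\end{proof}

To a system $\mathcal S$ we attach a curve with the following components.
\begin{itemize}
\item A copy $R$ of $\PP^1$.
\item Copies $P_0,\ldots,P_s$ of $\PP^1$, each attached to $R$ at $x=\infty$.
\item Tails $T_0,\ldots,T_s$, with $T_j$ attached to $P_j$ at $x=0$. The tail $T_0$ has genus one and the others have genus two.
\item The component $C$ of Lemma~\ref{lm:linear}, with its marked point $z$.
\end{itemize}
The special points on $R$ are arbitrary distinct rational points. The nodes joining $C$ to the other components are listed below, where $1\le j\le s$. To each we assign a linear form $\nu_e$ in the variables $(t,y,Y)\in\QQ^{2s+1}$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|l}
e&\text{other branch}&\nu_e\\ \hline
\alpha_0& x=1/2\text{ on }P_0&3t\\
\beta_0& x=-1\text{ on }P_0&4t\\
\alpha_j& x=1\text{ on }P_j&24Y_j+22y_j+7t\\
\beta_j& x=-1\text{ on }P_j&24Y_j+10y_j+3t\\
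\gamma_j&\text{on }R&Y_j+2t
\end{array}
\end{equation}
In each application $C$ will receive further special points, each with its own linear form $\nu_e(t,y,Y)$. Homogenize $\mathcal S$ by multiplying its constant terms by $t$. Let $W$ be the image under $(\nu_e)_e$ of the subspace of $\QQ^{2s+1}$ defined by these linear equations.

We check that Lemma~\ref{lm:linear} applies to $W$. Suppose that $\nu\in W$ has all entries in $\{0,\pm1\}$. The first two rows of \eqref{eq:table} give $t=0$. The other rows then give
$$5\nu_{\alpha_j}-11\nu_{\beta_j}+144\nu_{\gamma_j}=0,$$
which forces these three entries to vanish. So $y=Y=0$, and hence $\nu=0$. We choose the points $q_e$ on $C$ by that lemma.

Write $a_j=\nu_{\alpha_j}-2$ and $b_j=\nu_{\beta_j}-2$. By (1), these are the orders on $P_j$ when the orders on $C$ are $-\nu_e$. The first residue in Lemma~\ref{lm:res} is
\begin{equation}\label{eq:res0}
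b_0-2a_0=2(1-t).
\end{equation}
If $t=1$, then $(a_0,b_0)=(1,2)$, and for $j\ge1$ we have
\begin{equation}\label{eq:ab}
a_j=24Y_j+22y_j+5,\qquad b_j=24Y_j+10y_j+1.
\end{equation}
Thus $a_j-b_j=12y_j+4$ and $a_j+b_j=48Y_j+32y_j+6$. The second residue in Lemma~\ref{lm:res} becomes
\begin{equation}\label{eq:resj}
-96\,(3y_j+1)\,(y_j^2-Y_j).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\mathcal S$ be a system and let $0\le d\le s$. Add marked points $z_1,\ldots,z_d$ to $C$, with the linear forms $-y_1,\ldots,-y_d$. Let $z_{d+1}=z$, and put one more marked point $z_{d+2}$ on $R$. The result is a stable curve $X_{\mathcal S}$ over $\QQ$ of genus $5s+3$. Its dual graph depends only on $s$ and $d$.

\begin{prop}\label{prop:encode}
The set $\Sigma(X_{\mathcal S})$ consists of the signatures $\mu(y)$, where $y$ runs over the integer solutions of $\mathcal S$ and $\mu(y)$ is given by $m_i=y_i$ for $i\le d$ and
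\begin{align*}
m_{d+1}&=7+\sum_{j=1}^s(49y_j^2+32y_j+12)-\sum_{i=1}^dy_i,\\
m_{d+2}&=-3-\sum_{j=1}^s(49y_j^2+32y_j+2).
\end{align*}
\end{prop}

\begin{proof}
\emph{The condition is necessary.} Let $\eta$ be a twisted differential of type $\mu$ compatible with a level graph, and let $-\nu_e$ be its order at $q_e$. The self-node of $C$ is horizontal, so $\nu\in W$ by Lemma~\ref{lm:linear}. Thus $\nu$ comes from a rational vector $(t,y,Y)$ satisfying the homogenized equations of $\mathcal S$.

By Lemma~\ref{lm:tail}, the differential on each $P_j$ is a multiple of the corresponding form in Lemma~\ref{lm:res}, and its residue at $x=0$ vanishes. This holds whatever the signs of $a_j$ and $b_j$. From \eqref{eq:res0} we get $t=1$.

Now $Y_j=\nu_{\gamma_j}-2$ is an integer. So is $b_j$, and by \eqref{eq:ab} this excludes $y_j=-1/3$. Therefore \eqref{eq:resj} gives $Y_j=y_j^2$. The rational number $y_j$ has an integer square, so it is an integer. Hence $y$ is an integer solution of $\mathcal S$.

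It remains to compute $\mu$. For $i\le d$ the order at $z_i$ is $y_i$ by construction. The order at $z_{d+1}$ is $\sum\nu_e$ by \eqref{eq:bottom}, which is the stated value. The order at $x=\infty$ is $-3$ on $P_0$, and $2-a_j-b_j$ on $P_j$ for $j\geq1$. So the orders on $R$ are
\begin{equation}\label{eq:R}
1\ \text{ at }P_0,\qquad 48y_j^2+32y_j+2\ \text{ at }P_j,\qquad y_j^2\ \text{ at }\gamma_j.
\end{equation}
Together with $m_{d+2}$ they add up to $-2$. Hence $\mu=\mu(y)$.

\emph{The condition is sufficient.} Let $y$ be an integer solution. Set $t=1$ and $Y_j=y_j^2$, so that $\nu$ is an integer vector in $W$. Take the holomorphic differentials on the tails, the forms of Lemma~\ref{lm:res} on the $P_j$, and the form \eqref{eq:bottom} on $C$. On $R$ take the form with the orders \eqref{eq:R} and order $m_{d+2}$ at $z_{d+2}$. This is a twisted differential of type $\mu(y)$.

For every integer $y_j$, the numbers
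$$a_j=(2y_j+1)(12y_j+5),\qquad b_j=(4y_j+1)(6y_j+1)$$
and the orders in \eqref{eq:R} are nonnegative. So (3) holds if we put $R$ and the tails on the top level, the $P_j$ on a middle level, and $C$ on the bottom level. Moreover $m_{d+2}<0$, so $R$ contains a marked pole.

The connected components above the middle level are $R$ and the tails. The first imposes no condition. The conditions from the tails hold by \eqref{eq:res0} and \eqref{eq:resj}. The subcurve above the bottom level is connected and contains $R$, so it imposes no condition. Theorem~\ref{thm:BCGGM} now gives $X_{\mathcal S}\in\Hbar(\mu(y))$.
\end{proof}

Theorem~\ref{thm:main} follows by applying the proposition to the system of Lemma~\ref{lm:normal}. If $d=r$, the first $r$ entries of $\mu(y)$ determine the solution $y$, and hence all of $\mu(y)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat} says that every recursively enumerable subset of $\ZZ^d$ is a coordinate projection of the set of integer zeros of an integer polynomial. This gives (i).

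For (ii), choose $f$ such that the set $E$ of first coordinates of its integer zeros is not recursive. Let $\mathcal S_a$ be the system of Lemma~\ref{lm:normal} together with the equation $y_1=a$, and take $d=0$. The curves $X_{\mathcal S_a}$ are computable from $a\in\ZZ$ and all have the same dual graph. By Proposition~\ref{prop:encode}, $\Sigma(X_{\mathcal S_a})$ is nonempty exactly when $a\in E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}}
We use the analogue of Theorem~\ref{thm:BCGGM} for $k$-differentials \cite[Theorem 1.5]{BCGGM2}. The \emph{normalized order} of a $k$-differential is its order divided by $k$. At a point of negative integral normalized order, its \emph{$k$-residue} is the $k$-th power of the residue of a local $k$-th root.

By that theorem, a pointed stable curve lies in the closure of a stratum of $k$-differentials exactly when it has a level graph and nonzero $k$-differentials on its components with the following properties.
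\begin{itemize}
\item The orders at the marked points are as prescribed, and all other zeros and poles lie over nodes.
\item At each node the normalized orders add up to $-2$. If both are $-1$, the levels are equal and the $k$-residues differ by the factor $(-1)^k$. Otherwise the branch of normalized order greater than $-1$ has the greater level.
\item The global $k$-residue condition holds for every connected component $Y$ of every $X_{>L}$.
\end{itemize}
We need the last condition only in two cases, which are read off from \cite[Definition 1.4]{BCGGM2}.
\begin{itemize}
\item[(A)] It holds automatically if $Y$ has a component on which the $k$-differential is not the $k$-th power of a meromorphic abelian differential.
\item[(B)] Suppose $Y$ is smooth, carries the $k$-th power of a holomorphic abelian differential, and meets level $L$ in one node. Then the condition says that the $k$-residue on the lower branch of that node vanishes.
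\end{itemize}

On a tail, the $k$-differential is necessarily a $k$-th power. By (B), Lemma~\ref{lm:tail} therefore holds for normalized orders and $k$-residues. Lemma~\ref{lm:linear} also carries over, for $\nu\in\frac1k\ZZ^I$. Indeed, the $k$-th power of the expression \eqref{eq:bottom} has $k$-residues $(-1)^k$ at $\infty$ and $\prod q_e^{-k\nu_e}$ at $0$. These match exactly when $\nu\in W$.

Homogenize $f$ with a new variable, which we call $y_1$, and let $\mathcal S$ be the resulting system from Lemma~\ref{lm:normal}. Then $f$ has a rational zero if and only if $\mathcal S$ has a rational solution with $y_1>0$. In that case there are such solutions arbitrarily close to the origin, because we may scale a zero of a homogeneous polynomial and the $\varphi_j$ have no constant term.

Take the curve of Section~\ref{subsec:construction}, with $z$ as its only marked point. Add the following nodes between $R$ and $C$:
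$$
\begin{array}{l|l}
e&\nu_e\\ \hline
\delta_0&y_1+t\\
\delta_j\quad(1\le j\le s)&3y_j+2t\\
\varepsilon_1&\tfrac32t-y_1-\sum_j(49Y_j+35y_j)\\[2pt]
\varepsilon_i\quad(2\le i\le4s+4)&\tfrac32t
\end{array}
$$
Call the resulting curve $X$, and let $g$ be its genus.

Suppose that $X$ lies in the closure of $\mathcal T_{g,k}$. As in Proposition~\ref{prop:encode}, the normalized orders on $C$ come from a rational vector $(t,y,Y)$ satisfying the homogenized equations, and \eqref{eq:res0} gives $t=1$. The normalized order on $R$ at $\varepsilon_2$ is then $-1/2$, so $R$ lies above $C$. Consequently the normalized orders $y_1-1$ and $3y_j$ on $R$, at $\delta_0$ and $\delta_j$, also exceed $-1$. Thus $y_1>0$ and $3y_j+1>0$. Now \eqref{eq:resj} gives $Y_j=y_j^2$ for all $j$. So $y$ solves $\mathcal S$, and $f$ has a rational zero.

Conversely, let $y$ be a rational solution close to the origin with $y_1>0$. Set $t=1$ and $Y_j=y_j^2$. The normalized orders required on $R$ are those of \eqref{eq:R}, together with $\nu_e-2$ at the new nodes. Their sum is
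$$1+\sum_j(49y_j^2+35y_j+2)+(y_1-1)-(2s+2)-y_1-\sum_j(49y_j^2+35y_j)=-2.$$
Let $k$ be a common denominator of all the orders. Then $k$-differentials with the required orders exist on all components, and the $k$-residues match at the self-node of $C$. The order at $z$ is $k(2g-2)$ by the total degree.

For $y$ small enough, all normalized orders on $R$ and all $a_j,b_j$ exceed $-1$. So we can use the three levels from the proof of Proposition~\ref{prop:encode}. The conditions imposed by the tails hold by (B), \eqref{eq:res0} and \eqref{eq:resj}. Every other connected component above the middle or the bottom level contains $R$. The $k$-differential on $R$ has a point of normalized order $-1/2$, so it is not a $k$-th power, and (A) applies. Hence $X$ lies in the closure of $\mathcal T_{g,k}$. \qed

\begin{thebibliography}{BCGGM3}

\bibitem[AEG]{AEG} O.~Amini, E.~Esteves, E.~Garcez, \emph{Residue polytopes}, arXiv:2410.13554.

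\bibitem[BCGGM1]{BCGGM1} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{Compactification of strata of abelian differentials}, Duke Math. J. 167 (2018); arXiv:1604.08834.

\bibitem[BCGGM2]{BCGGM2} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019), 196--233.

\bibitem[BCGGM3]{BCGGM3} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[CY]{CY} D.~Chen, F.~Yu, \emph{An algebro-geometric perspective on the topology of moduli spaces of differentials}, arXiv:2601.13127.

\bibitem[FP]{FP} G.~Farkas, R.~Pandharipande, \emph{The moduli space of twisted canonical divisors}, J. Inst. Math. Jussieu 17 (2018).

\bibitem[GJ]{GJ} M.~Garey, D.~Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem[GHM]{GHM} S.~Grushevsky, D.~Holmes, M.~M\"oller, \emph{The irreducible components of strata of curves with a differential in positive characteristic}, arXiv:2612.42758.

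\bibitem[Hol]{Holmes} D.~Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, arXiv:1707.02261.

\bibitem[MW]{MW} S.~Marcus, J.~Wise, \emph{Logarithmic compactification of the Abel--Jacobi section}, arXiv:1708.04471.

\bibitem[Mat]{Mat} Yu.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem[MUW]{MUW} M.~M\"oller, M.~Ulirsch, A.~Werner, \emph{Realizability of tropical canonical divisors}, arXiv:1710.06401.

\bibitem[OAI]{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, github.com/openai/math.

\bibitem[Vak]{Vakil} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\end{thebibliography}
\end{document}
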